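# Recognizing limits in complicial nerves, and Verity's coherence conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riehl and Verity characterized limit cones in the coherent nerve of a Kan-complex-enriched category. We extend their theorem to categories enriched in complicial sets, which model $(\infty,\infty)$-categories. The extension covers lax, weighted and relative limits and colimits. We also prove that every saturated complicial set is equivalent to such a nerve, so the theorem covers the general case.

## 1. Introduction

### Known results

Let $\mathcal C$ be enriched in Kan complexes. Riehl and Verity [RV, 6.1.4, 6.2.7], refining Lurie [HTT, 4.2.4.1], identify limit cones $\Delta^0\star Y\to N\mathcal C$ with homotopy limit cones for the weight $\mathfrak C[\Delta^0\star Y](\bot,-)$.

Rovelli [Ro] added weights, and Gagna, Harpaz and Lanari [GHL] treated $(\infty,2)$-categories. The strongest nerve comparison I know is that of Moser, Rasekh and Rovelli [MRR2]. It treats all weights in $(\infty,m)$-categories for **finite** $m$. Its nerve [MRR1] is a Segal category in $\Theta_{m-1}$-spaces, and its limits are terminal objects of auxiliary double categories. For $m=\infty$, Loubaton [Lo2] and Gepner and Heine [GH] developed model-independent theories of lax limits and of the Grothendieck construction.

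The introduction of [RV] announces a generalization to complicial sets but gives no statement, and I know of no later one. Verity constructed the relevant nerve in [V2]. He proposed there that every suitably replete complicial set should be equivalent to such a nerve.

### New results

A *complicial category* is a category enriched in (weak) complicial sets for the cartesian product. Verity calls these complicial Gray-categories. We write $N$ for his nerve, recalled in §2.

A *shape* is a small stratified set $Y$. Let $Y^\triangleleft=\Delta^0\star Y$, with cone point $\bot$. A nondegenerate simplex of $Y^\triangleleft$ is thin exactly when it is $\bot\star y$ with $y$ thin. The minimal marking of $Y$ gives lax cones, and the maximal marking gives pseudo cones. Put $W_Y=\mathfrak C[Y^\triangleleft](\bot,-)$.

For $n\ge1$, let $J_n$ be $\Delta^n\star Y$ with the following marking. Besides the degenerate simplices, the thin simplices are the $x\star y$, with $x,y$ nonempty, such that

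1. $y$ is thin, or
2. $\dim x\ge1$ and $\dim y\ge1$, or
3. $\dim x\ge 1$ and $n\in x$.

Let $\partial J_n=\partial\Delta^n\star Y$ with the induced marking. For $n\ge2$, obtain $J_n'$ from $J_n$ by also marking $\{0,\dots,n-1\}\star y$ for every vertex $y$. Obtain $J_n''$ from $J_n'$ by marking $\{0,\dots,n\}$.

**Definition.** Let $p:X\to X'$ be a stratified map. A cone $\lambda:Y^\triangleleft\to X$ is a *$p$-limit cone* if every lifting problem of
$$\partial J_n\to J_n\quad(n\ge1)\qquad\text{or}\qquad J_n'\to J_n''\quad(n\ge2)$$
against $p$ that restricts to $\lambda$ on $\{n\}\star Y$ has a solution. If $X'=\Delta^0$, we say *limit cone*.

**Theorem A (recognition).** Let $P:\mathcal C\to\mathcal C'$ be a functor of complicial categories that is a fibration on each hom. Let $\lambda:Y^\triangleleft\to N\mathcal C$ be a cone with apex $\ell$ and transposed diagram $D$. Then $\lambda$ is an $NP$-limit cone if and only if, for every $c\in\mathcal C$, the square
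$$\begin{array}{ccc}\mathcal C(c,\ell)&\longrightarrow&\{W_Y,\mathcal C(c,D-)\}\\ \downarrow&&\downarrow\\ \mathcal C'(Pc,P\ell)&\longrightarrow&\{W_Y,\mathcal C'(Pc,PD-)\}\end{array}$$
is homotopy cartesian. In particular, limit cones in $N\mathcal C$ are exactly the $W_Y$-weighted homotopy limit cones in $\mathcal C$.

**Theorem B (coherence).** For $0\le m\le\infty$, the nerve $N$ induces an equivalence from the homotopy theory of categories enriched in saturated $m$-complicial sets to that of saturated $(m+1)$-complicial sets. In particular, every saturated complicial set is equivalent to the nerve of a complicial category with saturated homs.

**Theorem C (all weights).** Let $\mathcal A$ be a small complicial category with saturated homs, and let $W$ be a weight on $\mathcal A$ valued in saturated complicial sets. There are a shape $Y$ and a simplicial map $e:Y\to N\mathcal A$ such that the left Kan extension $e_!W_Y$ is a projective cofibrant replacement of $W$.

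For $D:\mathcal A\to\mathcal C$ we have $\{e_!W_Y,\mathcal C(c,D-)\}=\{W_Y,\mathcal C(c,De-)\}$. So Theorems A and C identify $W$-weighted homotopy limits of $D$ with limits of shape $Y$ in $N\mathcal C$. The dual statements for colimits hold as well (see §2).

If the homs are maximally marked Kan complexes, all the thinness conditions above are vacuous. Theorem A with $\mathcal C'=1$ is then the theorem of [RV].

Theorem B proves Verity's proposed statement, with "replete" read as "saturated". Its counterparts for $m=0,1$ are due to Lurie [HTT, Lu]. The proof of Theorem A is combinatorial. Theorem B also uses Loubaton's comparison of complicial and globular models [Lo1], and Theorem B is used once in the proof of Theorem C.

An analogue of marking (3) is already needed in dimension two [cM, GHL]. Marking (2) is absent from the usual complicial join, and Example 7 shows that Theorem A fails without it. It reflects the distinction between lax and oriented limits in [Lo2, GH].

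## 2. Background

### Complicial sets

A *stratified set* is a simplicial set with a set of *thin* simplices of positive dimension, containing the degenerate ones. The simplex $\Delta^k$ is minimally marked, and $\Delta^k_t$ also has its top simplex thin. We put $I=\Delta^1_t$ and write $K^\sharp$ for the maximal marking.

An $n$-simplex is *$k$-admissible* if all its faces containing $\{k-1,k,k+1\}\cap[n]$ are thin. A *complicial set* has $k$-admissible fillers for $k$-admissible horns and satisfies the

> *Thinness rule.* If $x$ is $k$-admissible of dimension at least $2$, and those of $d_{k-1}x,d_{k+1}x$ that exist are thin, then $d_kx$ is thin.

It is *$m$-complicial* if all simplices of dimension greater than $m$ are thin.

Let $\Delta^3_{eq}$ have as thin simplices $02$, $13$ and all simplices of dimension at least $2$. A complicial set is *saturated* if it has extensions along $\Delta^3_{eq}\star\Delta^l\to(\Delta^3)^\sharp\star\Delta^l$ for $l\ge-1$. In these joins a simplex is thin when either part is. Saturation is equivalent to its two-sided version, so it is self-dual [Ri, 3.2.7].

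We use the following results.

**(F1)** [V1, OR1]. Stratified sets form a cartesian closed combinatorial model category. Its cofibrations are the monomorphisms, generated by $\partial\Delta^k\to\Delta^k$ and $\Delta^k\to\Delta^k_t$. Its fibrant objects are the complicial sets. It is simplicial, with $\operatorname{Map}(X,Z)_k=\hom(X\times(\Delta^k)^\sharp,Z)$. It has cartesian closed localizations $\mathcal V_m$, for $m\le\infty$, whose fibrant objects are the saturated $m$-complicial sets. In each case the maps defining fibrant objects also detect fibrations between fibrant objects.

**(F2)** [V1, ORV]. The Gray product $X\otimes Y$ has underlying simplicial set $X\times Y$. An $r$-simplex $(x,y)$ is thin if, for every $0\le u\le r$, one of $x|_{[0,u]}$ and $y|_{[u,r]}$ is thin. This product preserves weak equivalences in each variable, in all these model structures.

We also use that a cofibration is trivial if it lifts against all fibrations between fibrant objects [JT, §7].

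### Cubes

Let $\square^k=(\Delta^1)^{\otimes k}$. An $r$-simplex is a chain $S_0\subseteq\dots\subseteq S_r$ of subsets of the ordered set of coordinates. A *transversal* of this chain is a sequence
$$i_1<\dots<i_r\quad\text{with}\quad i_j\in S_j\setminus S_{j-1}.$$
The simplex is thin exactly when it has no transversal. In particular, coordinate projections are stratified.

A *face* of the cube fixes some coordinates and leaves the others free. Its *top simplex* switches on the free coordinates one at a time, in order. This is its only non-thin simplex of maximal dimension. A map is *thin on a face* if it sends the top simplex to a thin simplex. We write $\square^k_t$ for the cube with its top simplex marked.

### The nerve

The simplicial set $\mathfrak C\Delta^n(i,j)$ is a cube with coordinates $t_{i+1},\dots,t_{j-1}$. We make it a Gray cube by ordering the coordinates, either always increasingly or always decreasingly.

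Let $\mathcal C$ be enriched in stratified sets. An $n$-simplex of $N\mathcal C$ is a simplicial functor $F:\mathfrak C\Delta^n\to\mathcal C$ whose components $F_{ij}$ are stratified. For $n\ge2$ it is thin if $F_{0n}$ is thin on the whole cube. An edge is thin if it is an *equivalence*, meaning invertible after identifying arrows joined by thin edges.

The decreasing order gives Verity's nerve [V2, Definition 29]. The two nerves satisfy
$$N^{\downarrow}(\mathcal C^{op})\cong(N^{\uparrow}\mathcal C)^{op}.\tag{2.1}$$
**We prove all three theorems for both orders.** The colimit statements then follow from (2.1).

If $X$ has no nondegenerate thin edges, give $\mathfrak CX$ the least marking that makes composition stratified and makes the unit a stratified map $X\to N\mathfrak CX$. Functors $\mathfrak CX\to\mathcal C$ then correspond to stratified maps $X\to N\mathcal C$.

We use two properties of the nerve repeatedly.

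**(N1)** Filling a sphere $F:\partial\Delta^n\to N\mathcal C$ amounts to extending $F_{0n}$ along $\partial\square^{n-1}\to\square^{n-1}$.

For the second, take a face of the cube $\mathfrak C\Delta^n(i,j)$. Its *joints* are $i$, $j$ and the indices of the coordinates fixed at $1$. Two consecutive joints, together with the free indices between them, span a simplex of $\Delta^n$ called a *bead*.

**(N2)** $F_{ij}$ is thin on a face if two of its beads have dimension at least $2$, or if a bead of dimension at least $2$ is thin in $N\mathcal C$.

Indeed, the image of the top simplex is the composite of the images of its projections to the cubes of the beads. These projections are all degenerate, unless exactly one bead has free coordinates. In that case the projection to that bead is its top simplex.

## 3. Two lemmas on cubes

A transversal $(i_j)$ of $S_\bullet$ determines a face of the cube. Its free coordinates are the $i_j$. Any other coordinate $i$ that exceeds exactly $j$ of them is fixed at $1$ if $i\in S_j$, and at $0$ otherwise. We call these the *transversal faces* of the simplex.

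The next lemma adapts Verity's comparison of Gray tensors and pretensors [V1].

**Lemma 1.** Let $Z$ be complicial and $\varphi:\square^k\to Z$ stratified. Let $\sigma$ be a simplex of positive dimension. If $\varphi$ is thin on every transversal face of $\sigma$, then $\varphi\sigma$ is thin.

*Proof.* Write $\sigma=S_\bullet$. Split a block $S_j\setminus S_{j-1}$ into nonempty parts $S'<S''$, and insert $T=S_{j-1}\cup S''$ into the chain. The resulting simplex $\tau$ is $j$-admissible, because consecutive blocks $S'',S'$ exclude a transversal. Also $d_j\tau=\sigma$.

The face $d_{j-1}\tau$ is $\sigma$ with $S_{j-1}$ replaced by $T$. Its transversals are those of $\sigma$ with $i_j\in S'$. The face $d_{j+1}\tau$ is $\sigma$ with $S_j$ replaced by $T$. Its transversals are those of $\sigma$ with $i_j\in S''$. In both cases the associated transversal faces are unchanged. By the thinness rule, it suffices to treat these two simplices.

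We induct on the number of transversals. If there are none, $\sigma$ is thin. If two transversals differ in place $j$, split the $j$th block between them. Both new simplices then have fewer transversals.

If there is exactly one transversal, let $\bar S_\bullet$ be the top simplex of its face, and induct on $\sum_j|S_j\mathbin\triangle\bar S_j|$. If all blocks are singletons, then $\sigma=\bar S_\bullet$ and we are done. Otherwise split a block. One new simplex has no transversal, and the other has a smaller sum. Indeed, if $i_j\in S'$ then the coordinates in $S''$ are fixed at $1$ in the face, and if $i_j\in S''$ then those in $S'$ are fixed at $0$. ∎

Write $\mathbf 2[U]$ for the two-object category with a single nontrivial hom $U$. Put $\Sigma X=(X\star\Delta^0)/X$, where $x\star\Delta^0$ is thin when $x$ is.

Using the increasing order, write $\mathfrak C\Sigma X=\mathbf 2[QX]$. The functor $Q$ preserves colimits. By (N1), it takes $\partial\Delta^k\to\Delta^k$ to a pushout of $\partial\square^k\to\square^k$, and $\Delta^k\to\Delta^k_t$ to a pushout of $\square^k\to\square^k_t$.

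Explicitly, $Q\Delta^k$ is a quotient of $\square^k$. Two simplices are identified when some $t_j$ is constantly $1$ on both and they agree in all later coordinates. The formula
$$\mu(S)=\max(S\cup\{0\})$$
defines a natural map $\mu:QX\to X$. It is stratified because, if $\mu S_\bullet$ is nondegenerate, then $(\mu S_1,\dots,\mu S_r)$ is a transversal.

A version of the next lemma appears in [DKM].

**Lemma 2.** The map $\mu:QX\to X$ is a weak equivalence. Consequently so are
$$\partial\Delta^k\cup_{\partial\square^k}\square^k\to\Delta^k\qquad\text{and}\qquad\partial\Delta^k\cup_{\partial\square^k}\square^k_t\to\Delta^k_t.$$

*Proof.* Take $X=\Delta^k$. The top simplex $\iota(a)=\{1,\dots,a\}$ is a section of $\mu$. The inclusions $S\subseteq\iota\mu S$ give a simplicial homotopy $H$ on $\square^k$, which descends to $Q\Delta^k$.

Let $\varphi:Q\Delta^k\to Z$ be a fibrant replacement. We claim that $\varphi H$ is stratified on $Q\Delta^k\times I$. Let $S_\bullet$ be thin, and suppose that
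$$S_0\subseteq\dots\subseteq S_p\subseteq\iota\mu S_{p+1}\subseteq\dots\subseteq\iota\mu S_r$$
has a transversal $(i_j)$. Since $S_\bullet$ has none, $0\le p<r$. If $\mu S_{p+1}>\mu S_p$, then $(i_1,\dots,i_p,\mu S_{p+1},\dots,\mu S_r)$ would be a transversal of $S_\bullet$. So $\mu S_{p+1}=\mu S_p=:v$. Then $i_{p+1}<v$, and $v<i_{p+2}$ if $i_{p+2}$ exists.

The transversal face therefore has $t_v=1$ and a free coordinate before $v$. Its top simplex is degenerate in $Q\Delta^k$, so Lemma 1 proves the claim. Thus $\varphi\simeq\varphi\iota\mu$, and $\iota$ and $\mu$ are weak equivalences.

The map $\Delta^k_t\to Q\Delta^k_t$ is a pushout of the trivial cofibration $\iota$, which settles $X=\Delta^k_t$. General $X$ follows by induction on cells.

Finally, for $T=\Delta^k$ or $\Delta^k_t$, the source of the displayed map is $\partial\Delta^k\cup_{Q\partial\Delta^k}QT$. It is weakly equivalent to $QT$ by left properness. ∎

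## 4. Horns in the nerve

In this section $P:\mathcal C\to\mathcal C'$ is as in Theorem A. For $\mathcal C'=1$, the first proposition is Verity's [V2]. We need its relative form.

**Proposition 3.** The map $NP$ lifts admissible inner horns, and $N\mathcal C$ satisfies the thinness rule for inner $k$.

*Proof.* Let $0<k<n$. Filling $\Lambda^n_k$ means extending a map to $\square^{n-1}$ from the union $\widehat H$ of all facets other than $t_k=0$.

Name the coordinates $t_{k-1},t_k,t_{k+1}$ as $a<b<c$ in the chosen order, omitting any that do not exist. Write $(x|y|z)$ for the chain that starts at $\emptyset$ and adds $x$, $y$, $z$ in turn. Call a face of the cube on $a,b,c$ *special* if $b$ is free and neither $a$ nor $c$ is fixed at $0$.

Let $K$ be this cube with the top simplices of the special faces marked. If both $a$ and $c$ exist, also mark $(ac|b)$. Every transversal face of a thin simplex of $K$ is special.

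Let $H\subset K$ be the union of the facets other than $b=0$. We obtain $K$ from $H$ by filling the following admissible horns, in order.

| Simplex | Horn index | New face |
|---|---|---|
| $(bc\mid a)$ | 1 | $(abc)$ |
| $(c\mid a)$ | 1 | $(ac)$ |
| $(c\mid b\mid a)$ | 2 | $(c\mid ab)$, thin by the thinness rule |
| $(b\mid c\mid a)$ | 2 | $(b\mid ac)$ |
| $(b\mid a\mid c)$ | 1 | $(ab\mid c)$ |
| $(a\mid b\mid c)$ | 2 | $(a\mid bc)$ |
| $(c\mid a\mid b)$ | 1 | $(ac\mid b)$, thin by the thinness rule |
| $(a\mid c\mid b)$ | 3 | $(a\mid c)$ |

If only one neighbour $x$ of $b$ exists, fill $(b|x)$ at index $1$ and then $(x|b)$ at index $2$. If neither exists, $H\to K$ is $\{1\}\to I$.

So $H\to K$ is a trivial cofibration. Put $\widehat K=\square^p\otimes K\otimes\square^q$, where the outer factors carry the remaining coordinates. The inclusion $\widehat H\to\widehat K$ is the pushout-product of $H\to K$ with two boundary inclusions. By (F2) it is a trivial cofibration.

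Every transversal face of a thin simplex of $\widehat K$ has special middle part. It therefore has a bead containing $k-1,k,k+1$. By (N2) and Lemma 1, an admissible horn gives a stratified map on $\widehat H$, and an admissible simplex gives one on $\widehat K$. Lifting against the fibration of homs gives the filler. It is thin because the top simplex of $\widehat K$ is.

For $n=2$, the thinness rule says that equivalences compose. Let $n\ge3$, and let $\varphi:\widehat K\to Z$ come from an admissible simplex whose faces $d_j$, $j\ne k$, are thin. Let $Z'\subset Z$ consist of the simplices all of whose faces of dimension at least $n-2$ are thin. By the thinness rule in $Z$, the inclusion $Z'\to Z$ is a fibration of complicial sets. By (N2), $\varphi(\widehat H)\subset Z'$. Lifting gives $\varphi(\widehat K)\subset Z'$, so $d_k$ is thin. ∎

Now fix an arrow $u:\ell\to w$ and an object $c$ of $\mathcal C$. Consider the square
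$$\begin{array}{ccc}A=\mathcal C(c,\ell)&\xrightarrow{\ u\circ-\ }&B=\mathcal C(c,w)\\ \downarrow&&\downarrow\\ A'=\mathcal C'(Pc,P\ell)&\longrightarrow&B'=\mathcal C'(Pc,Pw).\end{array}\tag{4.1}$$

For $n\ge1$, a *$u$-problem* consists of a horn $\Lambda^{n+1}_{n+1}\to N\mathcal C$ with last edge $u$, together with a filler of its image in $N\mathcal C'$. In both, all faces properly containing $\{n,n+1\}$ must be thin. A *solution* is a thin filler in $N\mathcal C$ over the given one.

A problem is *sharp* if $n\ge2$, $d_n$ is thin in $N\mathcal C$, and $d_{n+1}$ is thin in $N\mathcal C'$. A problem is *good* if it has a solution and, when it is sharp, every solution has $d_{n+1}$ thin.

**Proposition 4.**

(a) If (4.1) is homotopy cartesian, every $u$-problem with initial vertex $c$ is good.

(b) If every $u$-problem whose vertices $0,\dots,n$ lie in $\{c,\ell\}$ is good, then (4.1) is homotopy cartesian.

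*Proof.* Put $k=n-1$, and write $\mathfrak C\Delta^{n+1}(0,n+1)$ as $\square^k\times\Delta^1$, with $t_n$ the second factor. A filler $G$ is given by
$$\alpha=G_{0,n}:\square^k\to A\quad\text{and}\quad\beta=G_{0,n+1},\qquad\text{with }\beta|_{t_n=1}=u\alpha .$$
The horn prescribes $\alpha$ on $\partial\square^k$, and $\beta$ on $\partial\square^k\times\Delta^1\cup\square^k\times\{0\}$.

If $\sigma$ is thin in $\square^k$, every transversal of a simplex $(\sigma,\rho)$ uses $t_n$. Its face then has a bead properly containing $\{n,n+1\}$. If $\sigma$ is the top simplex, the only other possible transversal faces are $t_n=0$ and $t_n=1$. So (N2) and Lemma 1 give:

> (†) In a problem or a solution, $\beta$ is stratified on $\square^k\times I$ wherever it is defined. If $d_n$ and $d_{n+1}$ are thin, it is stratified on $\square^k_t\times I$.

Conversely, the identity $\square^{n}\to\square^k\times I$ is stratified and sends the top simplex to a thin simplex.

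(a) Put $M=A\times_BB^I$ and $M'=A'\times_{B'}B'^I$, using evaluation at $1$. Evaluation at $0$ gives a fibration
$$\pi:M\to M'\times_{B'}B,$$
which is weakly equivalent to $A\to A'\times_{B'}B$. So $\pi$ is a trivial fibration.

By (†), solutions are exactly lifts of $\partial\square^k\to\square^k$ against $\pi$, so they exist. In the sharp case, (†) shows that $\pi(\alpha,\beta)$ is thin on $\square^k$. Trivial fibrations reflect thinness, so $\alpha$ is thin on $\square^k$.

(b) Put $E=A'\times_{B'}B$, and let $h:A\to E$ be the comparison map. We verify a homotopy lifting criterion, as in [DI]. Let $T$ be $\Delta^k$ or $\Delta^k_t$. Let $a:\partial\Delta^k\to A$, and let $e=(e',e''):T\to E$ extend $ha$.

There is a functor $\mathfrak C\Delta^n\to\mathbf 2[\Delta^k]$ that equals $\mu$ on the hom from $0$ to $n$ and carries $\mathfrak C\partial\Delta^n$ into $\mathbf 2[\partial\Delta^k]$. For the increasing order it is induced by $\Delta^n\to\Sigma\Delta^k$. For the decreasing order take its mirror image, which collapses $1,\dots,n$. Thus $a$ defines a sphere $F:\partial\Delta^n\to N\mathcal C$ with vertices in $\{c,\ell\}$, and $e'$ defines a filler $F'$ of $PF$.

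Extend $F$ to a horn $G$ with last edge $u$. Set
$$G_{i,n+1}=u\circ F_{i,n}\circ\mathrm{pr}$$
wherever the right side is defined, where $\mathrm{pr}$ forgets $t_n$. On the facet $t_n=0$, set $G_{0,n+1}=e''\mu$. The displayed formula, applied to $F'$ and $Pu$, defines a filler in $N\mathcal C'$. Faces properly containing $\{n,n+1\}$ are thin because their cubes do not depend on $t_n$. So this is a $u$-problem, and it is sharp if $T=\Delta^k_t$.

By (†), a solution gives a map $\alpha$ on $\square^k$ (respectively $\square^k_t$) extending $a\mu$, and a homotopy $e\mu\simeq h\alpha$ that is constant on $\partial\square^k$. By the second part of Lemma 2, the map
$$\operatorname{Map}(T,A)\to\operatorname{Map}(\partial\Delta^k,A)\times_{\operatorname{Map}(\partial\Delta^k,E)}\operatorname{Map}(T,E)$$
is therefore surjective on $\pi_0$.

Factor $h$ as a weak equivalence followed by a fibration $q$. The corresponding map for $q$ is a Kan fibration that is surjective on $\pi_0$, hence on vertices. So $q$ lifts against $\partial\Delta^k\to\Delta^k$ and $\partial\Delta^k\to\Delta^k_t$.

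It remains to show that $q$ reflects thinness. Suppose $qx$ is thin. Choose a thin $x'$ with the same boundary and image as $x$. In the boundary of $s_0x$, replace $d_1$ by $x'$. This sphere has a thin filler over $s_0qx$. The filler is $0$-admissible, so $x$ is thin by the thinness rule. Thus $q$ is a trivial fibration. ∎

## 5. Proof of Theorem A

By (N1), the weight $W_Y$ is built from one free cell for each nondegenerate $q$-simplex $y$ of $Y$. The cell is $\partial\square^q\to\square^q$, or $\partial\square^q\to\square^q_t$ if $y$ is thin, and it is attached at the last vertex of $y$. So $W_Y$ is projectively cofibrant. Hence
$$B(c)=\{W_Y,\mathcal C(c,D-)\}$$
is complicial, and $B(c)\to\{W_Y,\mathcal C'(Pc,PD-)\}$ is a fibration.

Let $\mathcal C^+$ be $\mathcal C$ with one new object $\top$. Set $\mathcal C^+(c,\top)=B(c)$, and let the identity be the only arrow out of $\top$. Define $\mathcal C'^+$ in the same way. Then $P^+:\mathcal C^+\to\mathcal C'^+$ is a fibration on homs, and $\lambda$ is an arrow $\ell\to\top$.

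**Proposition 5.** For a simplicial set $X$, there is a natural bijection between:

(i) simplicial maps $f:X\star Y\to N\mathcal C$ extending the given diagram, such that $f(x\star y)$ is thin whenever condition (1) or (2) of §1 holds;

(ii) simplicial maps $g:X\star\Delta^0\to N\mathcal C^+$ sending $X$ into $N\mathcal C$ and the cone point to $\top$.

For $\dim x\ge1$, the simplex $g(x\star\top)$ is thin if and only if $f(x\star y)$ is thin for every vertex $y$.

*Proof.* We may assume that $X$ is a simplex. On underlying simplicial sets, [RV, §5.3] gives
$$\mathfrak C[X\star Y](i,j)\cong\mathfrak C[X\star\Delta^0](i,\top)\times W_Y(j).$$
For $x$ and $y$ of dimensions $p$ and $q$, this splits the coordinates of the cube of $x\star y$ into $p$ coordinates from $x$ and $q$ from $y$.

By the cell structure of $W_Y$, a map as in (ii) is the same as a simplicial functor $\mathfrak C[X\star Y]\to\mathcal C$ that extends $D$, restricts to a map $X\to N\mathcal C$, and satisfies:

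> (∗) The cube of each $x\star y$ is stratified on the **cartesian** product $\square^p\times\square^q$, or on $\square^p\times\square^q_t$ if $y$ is thin.

Assume (∗). The identity $\square^{p+q}\to\square^p\times\square^q$ is stratified, so $f$ lands in $N\mathcal C$. The top simplex is thin in the product if $p,q\ge1$, since both its projections are degenerate. It is also thin if $p=0$ and $y$ is thin. This gives (i).

Assume (i), and let $\sigma$ be thin in the product. No transversal of $\sigma$ lies entirely among the $x$-coordinates. There are two other cases.

- The transversal meets both groups of coordinates. Its face then has either two beads of dimension at least $2$, or a bead $x'\star y'$ with $\dim x',\dim y'\ge1$.
- The transversal lies entirely among the $y$-coordinates. Then $y$ is thin and the transversal uses all of them, so its face has a bead $x'\star y$.

In both cases (N2) applies, and Lemma 1 gives (∗).

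Finally, $g(x\star\top)$ is thin exactly when (∗) holds for this $x$ and all $y$ with $\square^p_t$ in place of $\square^p$. Taking $q=0$ gives one implication. For the other, the only new transversal to consider consists of all the $x$-coordinates. Its face has a bead $x\star y'$ with $y'$ a vertex, which is thin by hypothesis. ∎

*Proof of Theorem A.* Apply Proposition 5 to $\partial\Delta^n\subset\Delta^n$, noting that $\partial\Delta^n\star\Delta^0=\Lambda^{n+1}_{n+1}$. Marking (3) says exactly that the faces of $g$ properly containing $\{n,n+1\}$ are thin.

So lifting problems for $\partial J_n\to J_n$ under $\lambda$ correspond to $\lambda$-problems for $P^+$ with vertices $0,\dots,n$ in $\mathcal C$, and their solutions correspond as well. Lifting against $J_n'\to J_n''$ says that every solution of a sharp problem has $d_{n+1}$ thin.

Thus $\lambda$ is an $NP$-limit cone exactly when all these problems are good. By Proposition 4, this holds exactly when (4.1) is homotopy cartesian for every $c\in\mathcal C$. That is the square in the theorem. ∎

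**Remark 6 (invariance).** Limit cones are defined by extension along monomorphisms under $Y^\triangleleft$, so trivial fibrations preserve and reflect them. By Brown's factorization lemma, so do all weak equivalences of complicial sets. Theorems A and B therefore describe limit cones in every saturated complicial set.

**Example 7 (marking (2) is necessary).** Let $\mathcal C$ be the complicial category of small complicial sets. Take $Y=\Delta^1$ and the diagram $\mathrm{id}_Z$, where $Z$ has a non-thin $2$-simplex. Its $W_Y$-weighted limit is $Z^{\Delta^1}$. Let $\lambda$ be the limit cone.

Define a map on $\partial\Delta^2\star Y$ that sends $0$ and $1$ to the object $\Delta^0$. The face $\{0,1\}\star Y$ amounts to a map $\square^2\to Z$. Take $\mu$ followed by a non-thin $2$-simplex. Supply the faces $\{i,2\}\star Y$ using the case $n=1$ of the lifting property of $\lambda$.

This map respects markings (1) and (3). A filler respecting (3) would be a $2$-admissible $4$-simplex with $d_1$ and $d_3$ thin. By Proposition 3, its face $d_2=\{0,1\}\star Y$ would be thin, a contradiction.

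## 6. Proof of Theorem B

Write $\mathrm{Cat}_m$ for the $\infty$-category of $(\infty,m)$-categories. For $m=\infty$ this is the limit along the core functors. We use three further results.

**(F3)** [OR1]. *Prestratified sets* are presheaves on the full subcategory spanned by the $\Delta^k$ and $\Delta^k_t$, so a simplex may carry several marks. They have model structures with the same description as the $\mathcal V_m$. The reflection onto stratified sets is a Quillen equivalence whose unit is a weak equivalence.

**(F4)** [HTT, A.3.2; La; Ha]. The $\mathcal V_m$-enriched categories have a model structure with the Dwyer–Kan equivalences as weak equivalences. (The hypothesis that weak equivalences of $\mathcal V_m$ are closed under filtered colimits holds because its generating cofibrations are maps of finite objects.) It has these properties.

- The fibrant objects are those with fibrant homs.
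- The terminal category is cofibrant, and $\mathbf 2[-]$ preserves cofibrations and trivial cofibrations.
- Factor $[1]\to\mathbb E\to1$ as a cofibration followed by a weak equivalence. If $[1]\to\mathcal C$ is an equivalence in $\mathcal C$, then $\mathcal C\to\mathcal C\cup_{[1]}\mathbb E$ is a trivial cofibration.
- It presents $\infty$-categories enriched in the $\infty$-category underlying $\mathcal V_m$.

**(F5)** [Lo1, OR2]. For $m\le\infty$, $\mathcal V_m$ presents $\mathrm{Cat}_m$. The objects $\Sigma^k\Delta^0$, with their source and target maps, correspond to the globes $D_k$.

Hence $\mathcal V_m$-categories present $\mathrm{Cat}_{m+1}$, with $\mathbf 2[\Sigma^{k-1}\Delta^0]$ corresponding to $D_k$.

By (2.1), it suffices to treat the increasing order. Define a colimit-preserving functor $L$ from prestratified sets to $\mathcal V_m$-categories by $L\Delta^1_t=\mathbb E$, and $LT=\mathfrak CT$ for every other representable $T$. This is functorial because nonidentity maps into $\Delta^1_t$ factor through $\Delta^1$, and those out of it factor through $\Delta^0$.

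The functor $L$ agrees with $\mathfrak C$ on stratified sets without nondegenerate thin edges, and it preserves cofibrations by (N1). Its right adjoint $\widetilde N$ differs from $N$ only in that a mark on an edge is an extension of that edge to $\mathbb E$. By (F4), $N\mathcal C$ is the reflection of $\widetilde N\mathcal C$ when $\mathcal C$ is fibrant.

It therefore suffices to prove that $L$ is a left Quillen equivalence for the saturated $(m+1)$-complicial model structure.

**Step 1: horns and thinness.** Let $P:\mathcal C\to\mathcal C'$ be a fibration between fibrant objects. Then $\widetilde NP$ lifts all admissible horns.

- In dimension $1$, this holds because both maps $1\to\mathbb E$ are trivial cofibrations.
- For inner horns, use Proposition 3.
- For outer horns of dimension at least $2$, use Proposition 4(a) and its dual. Here $u$ is an equivalence, so the horizontal maps of (4.1) are weak equivalences.

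The same propositions give the thinness rule in $N\mathcal C$ in dimensions at least $3$. In dimension $2$ it is the two-out-of-three property of equivalences. All simplices of dimension greater than $m+1$ are thin because the homs are $m$-complicial. So $N\mathcal C$ is $(m+1)$-complicial.

**Step 2: saturation.** Let $f:\Delta^3_{eq}\star\Delta^l\to N\mathcal C$. All edges of $\Delta^3$ go to equivalences, by the two-out-of-six property. We must show that $e\star z$ is thin for every edge $e$ of $\Delta^3$ and every nonempty face $z$ of $\Delta^l$. We may assume $z=\Delta^l$.

The top cube of $f$ is a map $\square^3\otimes\square^l\to Z$ into a saturated hom. We claim that its restriction along $\iota\times\mathrm{id}$ is stratified on $\Delta^3_{eq}\otimes\square^l$.

Let $(x,y)$ be thin there, and take a transversal of $(\iota x,y)$ with $v$ entries among $t_1,t_2,t_3$. Then $x|_{[0,v]}$ is thin and nondegenerate. There are three cases.

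- If $v\ge2$, the face has two beads of dimension at least $2$, or a bead containing three vertices of $\Delta^3$.
- If $x|_{[0,v]}=02$, then $(t_1,t_2,t_3)$ is $(*,1,0)$ or $(0,*,0)$, where $*$ means free. The face has a bead $012$ or $02\star z'$.
- If $x|_{[0,v]}=13$, it is $(1,*,1)$ or $(1,0,*)$. The face has a bead $123$ or $13\star z'$.

The claim follows from (N2) and Lemma 1. By (F2), the map is then stratified on $(\Delta^3)^\sharp\otimes\square^l$.

So the original cube is thin on the faces $(*,0,0)$, $(1,*,0)$ and $(1,1,*)$, each multiplied by $\square^l$. These are the cubes of $01\star z$, $12\star z$ and $23\star z$, precomposed with equivalences. Weak equivalences between complicial sets reflect thinness, by Brown's factorization lemma. So these three simplices are thin. The thinness rule for $013\star z$ then shows that $03\star z$ is thin.

**Step 3: $L$ is left Quillen.** The thinness, saturation and triviality maps only add marks. By Steps 1 and 2, the simplices concerned are thin in $N\mathcal C$. Marks in dimension at least $2$ are unique, and marks on equivalences lift along $P$ by (F4). So $\widetilde N$ preserves fibrations between fibrant objects, and $L$ is left Quillen.

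**Step 4: $L$ is an equivalence.** The functor $L$ induces a colimit-preserving endofunctor $\Phi$ of $\mathrm{Cat}_{m+1}$. Lemma 2 gives natural weak equivalences
$$L\Sigma X=\mathbf 2[QX]\to\mathbf 2[X].$$
So $\Phi$ fixes the globes together with their source and target maps.

We finish with a rigidity argument of the kind used in [BSP, Lo1]. The category $\Theta_{m+1}$ is a dense full subcategory of $\mathrm{Cat}_{m+1}$ with discrete mapping spaces, and its objects are globular sums. So $\Phi$ restricts to an endofunctor of $\Theta_{m+1}$. Up to isomorphism, this fixes the objects and the inert maps, meaning those induced by maps of globular sets.

We show by induction on $k$ that it fixes every map $D_k\to\theta$. For $k=0$ such maps are inert. For $k>0$, the active–inert factorization reduces us to the case $\dim\theta\le k$. A $k$-cell of such a $\theta$ is determined by its source and target. This is clear for $k=1$, and follows in general because the homs of $\theta$ are products of globular sums of smaller dimension. The source and target are fixed by induction.

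Maps out of a globular sum are determined on its globes, so $\Phi$ restricts to the inclusion of $\Theta_{m+1}$. By density, $\Phi\simeq\mathrm{id}$. ∎

## 7. Proof of Theorem C

We work in $\mathcal V_\infty$, with the projective model structure on weights.

A *shape over $\mathcal A$* is a shape $Y$ with a simplicial map $e:Y\to N\mathcal A$. Put $\mathrm{St}\,Y=e_!W_Y$. For a weight $V$, let $\mathrm{coll}\,V$ be $\mathcal A$ with a new source object $\bot$ and homs $V(a)$ from $\bot$ to $a$.

The functor $\mathrm{St}$ has a right adjoint $\mathrm{Un}$. A $k$-simplex of $\mathrm{Un}\,V$ is a $(k+1)$-simplex of $N(\mathrm{coll}\,V)$ with first vertex $\bot$ and all other vertices in $\mathcal A$. For $k\ge1$, it is thin when it is thin in that nerve.

By (N1), $\mathrm{St}$ sends monomorphisms to cofibrations. Call a map of shapes *trivial* if $\mathrm{St}$ sends it to a weak equivalence.

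For a $k$-simplex $y$ of $Y$ and $0\le j\le k$, let $p_j(y)$ be the simplex
$$\big((0,y_0),\dots,(0,y_j),(1,y_j),\dots,(1,y_k)\big)$$
of the prism on $y$.

**Lemma 8.** Regard $I\times Y$ as a shape over $\mathcal A$ via a map $g$. Suppose that $g\,p_j(y)$ is $j$-admissible for all $y$ and all $j\ge1$, and that $g\,p_0(y)$ is thin whenever $y$ is thin. Then for each monomorphism $Y'\to Y$, the inclusion $\{0\}\times Y\cup I\times Y'\to I\times Y$ is trivial.

*Proof.* It suffices to lift against $\mathrm{Un}\,V\to\mathrm{Un}\,V'$ for every fibration of fibrant weights. We apply Proposition 3 to $\mathrm{coll}\,V\to\mathrm{coll}\,V'$, and argue one cell $y$ at a time.

For a cell $\partial\Delta^k\to\Delta^k$, attach $\bot\star p_k,\dots,\bot\star p_0$ in turn. The simplex $\bot\star p_j$ is attached along its inner horn of index $j+1$, whose zeroth face is $gp_j$. This horn is admissible. Indeed, the relevant faces containing $\bot$ are cones on simplices with degenerate $Y$-component. Those not containing $\bot$ occur only for $j\ge1$, and they are thin by hypothesis.

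For a cell $\Delta^k\to\Delta^k_t$, we must show that each $\bot\star d_jp_j$ is thin. Apply the thinness rule to $\bot\star p_j$ for $j=k,\dots,0$. Its face of index $j+2$ is thin by the previous step, or because it is $\bot\star(0,y)$. Its face of index $j$ is a cone on a simplex with degenerate $Y$-component if $j\ge1$, and is $gp_0$ if $j=0$. ∎

**Lemma 9.** For $\mathcal A=1$, the adjunction $\mathrm{St}\dashv\mathrm{Un}$, written $Q^\triangleleft\dashv R$, is a Quillen self-equivalence of $\mathcal V_\infty$.

*Proof.* We have $\mathbf 2[Q^\triangleleft S]=L(S^\triangleleft/S)$. For the decreasing order, (2.1) and Lemma 2 give $Q^\triangleleft S=Q(S^{op})\simeq S^{op}$, which proves the claim.

For the increasing order, use §6. The two versions of $L$ differ by an autoequivalence $\Psi$ of the $\infty$-category of enriched categories. It carries one version of $\mathbf 2[Q^\triangleleft S]$ to the other, naturally in $S$. In particular, it fixes $\mathbf 2[\emptyset]\to\mathbf 2[\Delta^0]$.

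The functor $\mathbf 2[-]$ is fully faithful into the objects under $\mathbf 2[\emptyset]$. Its essential image consists of those admitting a map to $\mathbf 2[\Delta^0]$ with terminal fibres. So $\Psi$ restricts to an autoequivalence of this image, and the two versions of $Q^\triangleleft$ differ by an autoequivalence. ∎

**Lemma 10.** Let $U$ be a saturated complicial set and $a\in\mathcal A$. For $V=U\times\mathcal A(a,-)$, the counit $\mathrm{St}\,\mathrm{Un}\,V\to V$ is a weak equivalence.

*Proof.* We have $\mathrm{Un}\,V=RU\times Y_a$, where $Y_a=\mathrm{Un}\,\mathcal A(a,-)$. A $k$-simplex of $Y_a$ is a $(k+1)$-simplex of $N\mathcal A$ starting at $a$.

Define $G:I\times Y_a\to Y_a$ as follows. If $\rho$ has $v$ zeros, then $G(\rho,y)$ is $y$ precomposed with the operator that sends $0,\dots,v$ to $0$ and fixes the other vertices. For $v\ge1$ this is degenerate in $N\mathcal A$, so $G$ is stratified. It is a homotopy from the constant map at $\mathrm{id}_a$ to the identity, and it fixes $\mathrm{id}_a$.

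The map $g=eG$ satisfies the hypotheses of Lemma 8. For $j\ge1$, the simplex $g\,p_j(y)$ has its vertices $0,\dots,j$ collapsed, so it is $j$-admissible. The simplex $g\,p_0(y)$ is $y$ itself, viewed in $N\mathcal A$. The same holds after taking the product with $RU$.

Put $Y=RU\times Y_a$ and $Y'=RU\times\{\mathrm{id}_a\}$. The inclusion at $1\in I$ and the map $\mathrm{id}\times G$ exhibit $Y'\to Y$ as a retract of the trivial map of Lemma 8. So $Y'\to Y$ is trivial. The composite
$$\mathrm{St}\,Y'=Q^\triangleleft RU\times\mathcal A(a,-)\to\mathrm{St}\,Y\to U\times\mathcal A(a,-)$$
is a weak equivalence by Lemma 9. ∎

*Proof of Theorem C.* Let $B_\bullet\to W$ be the bar resolution:
$$B_r=\coprod_{a_0,\dots,a_r}W(a_0)\times\mathcal A(a_0,a_1)\times\dots\times\mathcal A(a_r,-).$$
It is objectwise split, so it exhibits $W$ as a homotopy colimit. The functor $\mathrm{Un}$ preserves coproducts because each $W_{\Delta^k}$ is connected. By Lemma 10, each counit $\mathrm{St}\,\mathrm{Un}\,B_r\to B_r$ is a weak equivalence.

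Lemma 8 applies to any shape with $g=e\circ\mathrm{pr}$. Mapping cylinders therefore factor every map of shapes as a monomorphism followed by a trivial map.

Choose a direct category $\mathcal D$ and a homotopy cofinal functor $\mathcal D\to\Delta^{op}$. For example, take the simplices of the nerve of $\Delta^{op}$ with injective operators, and the last-vertex functor. By induction on degree, the factorizations give a diagram $Y_\bullet$ on $\mathcal D$ with monic latching maps and an objectwise trivial map $Y_\bullet\to\mathrm{Un}\,B_\bullet$.

The diagram $\mathrm{St}\,Y_\bullet$ is Reedy cofibrant, so its colimit is its homotopy colimit. For $Y=\operatorname{colim}Y_\bullet$, the induced map
$$\mathrm{St}\,Y=\operatorname{colim}\mathrm{St}\,Y_\bullet\to W$$
is therefore a weak equivalence with cofibrant source. ∎
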